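# Depth and endoscopic transfer for the spaces $FC(\mathfrak g(F))$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be an absolutely quasi-simple, simply connected group over a $p$-adic field $F$, with $p$ larger than twice the Coxeter number. Waldspurger split the space $FC(\mathfrak g(F))$ into explicit pieces, found the endoscopic transfer of each piece, and determined the stable ones. We give a short proof of this theorem, for all forms of all types and under the same hypothesis on $p$. The main step finds the least depth at which an element of $FC(\mathfrak g(F))$ has a nonzero orbital integral. It is uniform in $G$ and evaluates no orbital integral.

## Introduction

Fix a $p$-adic field $F$ and an absolutely quasi-simple, simply connected group $G$ over $F$, with Lie algebra $\mathfrak g$. At each vertex of the building, Lusztig's cuspidal local systems give functions on $\mathfrak g(F)$. Modulo functions with vanishing orbital integrals, they span a finite-dimensional space $FC(\mathfrak g)$. By [W1], transfer to the elliptic endoscopic data is an isomorphism
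$$FC(\mathfrak g)\longrightarrow FC^{\mathcal E}(\mathfrak g)=\bigoplus_{\mathbf G'}FC^{st}(\mathfrak g')^{Out(\mathbf G')}.$$
The main theorem of [W2] makes this explicit. It gives decompositions of the two sides, indexed by sets $\mathcal X$ and $\mathcal Y$, and a bijection $\varphi$ such that $FC_x$ transfers onto $FC^{\mathcal E}_{\varphi(x)}$. It also determines $FC^{st}(\mathfrak g)$. Unramified classical groups and $G_2$ had been studied earlier in [W0] and [DK]. The sequel [W3] relies on the theorem, and we know of no second proof.

We keep the framework of [W2]: induction, the action of $G_{AD}(F)$, depth and orthogonality. The formula for the number $r(c)$ in 2.1 also comes from there (§8.2; section numbers refer to the version of January 2020). Three parts of that proof are replaced.

First, [W2] builds test elements type by type and computes their orbital integrals (§§5, 7, 8.4, 8.10). We use instead the operator that truncates to depth $>r$, takes the Fourier transform, and truncates to depth $>-r$. On a basis function $f_c$ with $r(c)>r$, it is the Fourier transform. When $r(c)=r$, it is the Fourier transform times a scalar smaller than $1$. This gives the exact depth of every linear combination of the $f_c$.

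Second, [W2] computes the signs by which automorphisms of endoscopic data act (§§5.4, 7.5, 8.5, 8.11). Since we know depths on $G$ as well as on the groups $G'$, a count gives these signs, apart from two elementary cases.

Third, the character of $G_{AD}(F)$ attached to a datum is the class of the cocycle that defines the datum. So the classification can be done once over the maximal unramified extension, with no enumeration of Galois extensions. What remains case by case is the reading of Lusztig's list and of affine Dynkin diagrams.

The two lemmas behind the first step have antecedents. Lemma 1.2 is a version for functions of Lusztig's results on cuspidal local systems on graded Lie algebras [L3]; see [LTVX] for cyclic gradings. Lemma 2.2 adapts the cyclic elements of Kostant [Kos] and Springer [S], studied further in [EKV]. We prove both lemmas. No result of [W2] is used.

Section 1 collects the inputs and Section 2 computes depths. The theorem is stated in Section 3, its tables are checked in Section 4, and it is proved in Section 5. Section 6 lists $\mathcal X$ for each form.

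## 1. Preliminaries

### 1.1 Notation

Let $\mathbb F_q$ be the residue field of $F$, and normalize the valuation by $val(F^\times)=\mathbb Z$. Write $\Gamma$ for the Galois group, $I$ for inertia, $Fr$ for Frobenius, and $F^{nr}$ for the maximal unramified extension. Let $Z$ be the centre of $G$, $G^*$ its quasi-split inner form, and $h_G$ its Coxeter number. We assume
$$p\ge 2h_G+1.$$
Fix a generator $\gamma$ of tame inertia. It acts on the Dynkin diagram by an automorphism $\theta$, of order $e$. A symbol such as ${}^eE_6$ always denotes a type **over $F^{nr}$**. Put $T_k=k(k+1)/2$.

Let $H$ be a reductive group over $F$. We write $I(\mathfrak h)$, resp. $SI(\mathfrak h)$, for $C_c^\infty(\mathfrak h(F))$ modulo the functions whose regular orbital integrals, resp. stable orbital integrals, vanish. The Fourier transform descends to these spaces. The subspace $I_{cusp}(\mathfrak h)$, defined by the vanishing of non-elliptic orbital integrals, carries the positive definite elliptic product.

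The *depth* $r(X)$ of $X\in\mathfrak h(F)$ is the least valuation of an eigenvalue of $X$ in a faithful representation of $H$. For $H=G$ one may use $\mathrm{ad}\,X$, since $p\nmid|Z|$. Elements that correspond under endoscopy have the same depth. The characteristic function $\mathbf 1_{>r}$ of $\{r(X)>r\}$ is locally constant and stably invariant, so multiplication by it acts on $I$, $I_{cusp}$ and $SI$.

### 1.2 Groups over $\mathbb F_q$

Let $H$ be semisimple over $\mathbb F_q$, with $p\geq 2h_H+1$. We use Lusztig's classification [L1] of the cuspidal pairs $(\mathcal O,\mathcal E)$, where $\mathcal O$ is a nilpotent orbit and $\mathcal E$ a local system on it.

The orbit is distinguished, and a pair is determined by its central character. The pairs of $H$ are those products of pairs of the simply connected simple factors whose central character factors through $Z(H)$. The list for these factors follows; $z$ generates the kernel of $Spin\to SO$.

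| Group | Orbit | Central characters |
|---|---|---|
| $SL(n)$ | regular | all faithful ones |
| $Sp(k(k+1))$ | $(2k,2k-2,\dots,2)$ | $-1\mapsto(-1)^{T_k}$ |
| $Spin(k^2)$ | $(2k-1,2k-3,\dots,1)$ | $z\mapsto1$; for even $k$, $-1\in SO$ acts by $(-1)^{T_k}$ |
| $Spin(T_k)$ | $(2k-1,2k-5,\dots)$ | all those with $z\mapsto-1$ |
| $E_6$, $E_7$ | $E_6(a_3)$, $E_7(a_5)$ | all nontrivial ones |
| $G_2$, $F_4$, $E_8$ | $G_2(a_1)$, $F_4(a_3)$, $E_8(a_7)$ | trivial |

Let $f$ be the characteristic function of a Frobenius-stable pair. Its unitary Fourier transform is $\hat f=\kappa f$, with $|\kappa|=1$ ([L2], [Le]).

Let $\lambda$ be the dominant cocharacter attached to $\mathcal O$. It takes the values $0$ and $2$ on simple roots. It defines a grading $\mathfrak h=\bigoplus\mathfrak h(i)$ and a parabolic subgroup $P$ with radical $U$, where $\mathfrak p=\mathfrak h(\ge0)$ and $\mathfrak u=\mathfrak h(\ge2)$. The standard properties of distinguished orbits [J] give the following.

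(1) For $N\in\mathcal O\cap\mathfrak h(\pm2)$, the map $\mathrm{ad}\,N:\mathfrak h(0)\to\mathfrak h(\pm2)$ is bijective.

(2) The function $f\mathbf 1_{\mathfrak u}$ is invariant under translation by $\mathfrak h(>2)$, and $f$ is the sum of its conjugates under $H(\mathbb F_q)/P(\mathbb F_q)$.

Let $\phi_\pm$ be the restriction of $f$ to $\mathfrak h(\pm2)(\mathbb F_q)$. These two spaces are in duality.

**Lemma.** *The unitary Fourier transform of $\phi_+$ is $\kappa\phi_-$.*

*Proof.* Let $N\in\mathcal O\cap\mathfrak h(-2)$ be rational. The map $\mathrm{ad}\,N$ is injective on $\mathfrak u$ and sends $\mathfrak h(\le0)$ onto $\mathfrak h(<0)$. Choose a graded complement $\mathfrak s$ to $[N,\mathfrak u]$ in $\mathfrak p$. By induction on the degree, conjugation gives an isomorphism $U\times(N+\mathfrak s)\to N+\mathfrak p$.

The space $\mathfrak s$ is also a complement to $[N,\mathfrak h]$ in $\mathfrak h$, so $N$ is isolated in $\mathcal O\cap(N+\mathfrak s)$. The action $t^2\mathrm{Ad}\,\lambda(t)$ contracts this intersection to $N$, so it equals $\{N\}$. Thus $\mathcal O\cap(N+\mathfrak p)$ is a free $U$-orbit.

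Since $\mathfrak p^\perp=\mathfrak u$, Poisson summation together with (1) and (2) gives
$$\kappa\,q^{\dim\mathfrak u}f(N)=\sum_{Y\in\mathfrak p(\mathbb F_q)}\hat f(N+Y)=q^{\dim\mathfrak u}\,\hat\phi_+(N).$$
So $\hat\phi_+=\kappa\phi_-$ on $\mathcal O\cap\mathfrak h(-2)$. The longest Weyl element sends $\lambda$ to $-\lambda$, so $\phi_+$ and $\phi_-$ have the same $L^2$ norm. By Plancherel, $\hat\phi_+$ vanishes elsewhere. $\square$

### 1.3 The space $FC(\mathfrak g)$

Choose a Frobenius-stable alcove $C$ of the building over $F^{nr}$, in the apartment of a maximal $F^{nr}$-split torus $S$ defined over $F$. Its simple affine roots $\alpha\in\Delta_a$ satisfy
$$\sum_{\alpha\in\Delta_a}a_\alpha\alpha=\frac1e,\qquad \sum_{\alpha\in\Delta_a}a_\alpha\le h_G,$$
where the $a_\alpha$ are the marks of the affine diagram ([T], [Ka]). For a vertex $s$ of $C$, let $\alpha_s$ be the simple affine root not vanishing at $s$. The reductive quotient $G_s$ is semisimple, with base $\Delta_a-\{\alpha_s\}$.

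Let $\mathcal C$ be the set of triples $c=(s,\mathcal O,\mathcal E)$, where $(\mathcal O,\mathcal E)$ is a cuspidal pair of $G_s$. For $c\in\mathcal C^{Fr}$, inflate the characteristic function to the parahoric lattice and extend it by zero. This gives a function $f_c$ on $\mathfrak g(F)$. We use two facts from [W1, §§9–11].

(1) The $f_c$, for $c\in\mathcal C^{Fr}$, form a basis of $FC(\mathfrak g)\subset I_{cusp}(\mathfrak g)$.

(2) For a quasi-split reductive $H$, the stable part $FC^{st}(\mathfrak h)$ is identified with the space of $f\in SI(\mathfrak h)$ such that $\mathbf 1_{>0}f=f$ and $\mathbf 1_{>0}\hat f=\hat f$.

The basis in (1) is orthogonal. Indeed, cuspidal functions at non-conjugate vertices are orthogonal, and at a single vertex the elliptic product is a multiple of the $L^2$ product.

### 1.4 Action of $G_{AD}(F)$

The group $G_{AD}(F)$ acts on $FC(\mathfrak g)$ through $H^1(F,Z)$. The group $\Omega=H^1(I,Z)$ of automorphisms of $C$ induced by $G_{AD}(F^{nr})$ acts on $\mathcal C$. Inflation and restriction give
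$$1\to (Z^I)_{Fr}\to H^1(F,Z)\to\Omega^{Fr}\to1.$$
An element with image $\nu\in\Omega^{Fr}$ sends $\mathbb Cf_c$ to $\mathbb Cf_{\nu c}$. By Lang's theorem, the subgroup $(Z^I)_{Fr}$ acts on $f_c$ through $\chi_c$, the restriction to $Z^I$ of the central character of $\mathcal E$.

Let $\Xi$ be the character group of $H^1(F,Z)$. For $\xi\in\Xi$, let $\chi(\xi)$ be the resulting character of $Z^I$. Tate duality identifies $\Xi$ with $H^1(F,X^*(Z))$; up to sign, this is Langlands' parametrization. For modules of order prime to $p$, the unramified subgroups are exact annihilators of each other [DDT, Theorem 2.17]. Hence:

(1) For a $\Gamma$-stable subgroup $Z_1\subset Z$, the character $\chi(\xi)$ is trivial on $Z_1^I$ if and only if the image of $\xi$ in $H^1(F,X^*(Z_1))$ is unramified. In particular, $\chi(\xi)$ determines the restriction of $\xi$ to $I$.

### 1.5 Endoscopic data

Each elliptic datum $\mathbf G'$ has a character $\xi_{\mathbf G'}\in\Xi$. It is the class of $\sigma\mapsto\sigma_{G'}(s_{sc})s_{sc}^{-1}\in Z(\hat G_{SC})$, where $s_{sc}$ lifts the semisimple element of the datum. We use the following from [W1, §11] and [MW, I.2.7, I.4.12, I.4.17].

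(1) Transfer to the elliptic data is injective on $I_{cusp}(\mathfrak g)$ and maps $FC(\mathfrak g)$ onto $FC^{\mathcal E}(\mathfrak g)$. It is an isometry once the product on each summand is rescaled. It sends the $\xi$-eigenspace onto the sum of the summands with $\xi_{\mathbf G'}=\xi$.

Let $\hat\Omega$ be the stabilizer, in the Weyl group, of the extended Dynkin diagram of $\hat G$. By [LW, Proposition 2], elliptic data correspond to pairs $(\omega,\Lambda)$ modulo $\hat\Omega$. Here $\omega:\Gamma\to\hat\Omega$ is a cocycle, and $\Lambda$ is an orbit of nodes for the action $\sigma_{G'}=\omega(\sigma)\sigma_G$. Deleting $\Lambda$ gives the diagram of $\hat G'$, and $Out(\mathbf G')$ is the stabilizer of the pair. The principal datum $\mathbf G$, with group $G^*$, is the only one for which $\Lambda$ is a single node of mark $1$.

An element $\nu\in\hat\Omega$ is the linear part of an automorphism $v\mapsto\nu v+\mu_\nu$ of the alcove of $\hat G$. The map $\nu\mapsto\exp(-2\pi i\mu_\nu)$ identifies $\hat\Omega$ with $Z(\hat G_{SC})\simeq X^*(Z)$. With this identification:

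(2) $\xi_{\mathbf G'}$ is the class of $\omega$.

Indeed, $s_{sc}=\exp(2\pi iv)$, where $v$ is the point of the alcove whose affine coordinates are equal on $\Lambda$ and zero elsewhere. This point satisfies $\sigma_{G'}v+\mu_{\omega(\sigma)}=v$, which is (2).

Write $\mathfrak g'$ as the sum of its centre $\mathfrak z'$ and of algebras $\mathrm{Res}_{F_i/F}\mathfrak h_i$, with $\mathfrak h_i$ absolutely simple. By 1.3(2),
$$(3)\qquad FC^{st}(\mathfrak g')=FC(\mathfrak z')\otimes\bigotimes_iFC^{st}(\mathfrak h_i).$$
A function in $FC(\mathfrak z')$ is supported on $\{r>0\}$ and invariant under $\{r\ge0\}$. These two lattices agree exactly when the connected centre has no nontrivial $F^{nr}$-split subtorus. Its rational character space is $\mathbb Q[\Lambda]/\mathbb Q$. Therefore:

(4) $FC(\mathfrak z')=0$ unless $\Lambda$ is a single inertia orbit. In that case it is spanned by $\mathbf 1_{>0}$, whose support has least depth $1/|\Lambda|$ if $|\Lambda|>1$.

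Wild inertia acts trivially on the diagram. We call a *type* a pair $\tau=(\iota,\Lambda)$, modulo $\hat\Omega$, where $\iota\in\hat\Omega\theta$ and $\Lambda$ is an orbit of $\iota$. A datum as in (4) has the type $(\gamma_{G'},\Lambda)$. Let $A_\tau\subset\hat\Omega$ be the stabilizer of the pair. Two data of type $\tau$ differ by an unramified cocycle with values in $A_\tau$. Hence:

(5) The data of type $\tau$, if there are any, form a torsor under $(A_\tau)_{Fr}$. Their number is $|A_\tau^{Fr}|$.

## 2. Depth of the elements of $FC(\mathfrak g)$

### 2.1 The number $r(c)$

Let $c=(s,\mathcal O,\mathcal E)\in\mathcal C$, and view the cocharacter $\lambda$ of 1.2 in $X_*(S)$. Put
$$J=\{\alpha_s\}\cup\{\alpha\ne\alpha_s:\langle\alpha,\lambda\rangle=2\},\qquad m=\sum_{\alpha\in J}a_\alpha,\qquad r=r(c)=\frac1{em}.$$
Let $x=s+\frac r2\lambda$. Then $\alpha(x)=r$ for $\alpha\in J$, and $\alpha(x)=0$ for the other simple affine roots. For $\alpha_s$ this follows from the relation in 1.3.

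Put $t=\alpha_s(s)=1/(ea_{\alpha_s})$ and $w=-\langle\alpha_s,\lambda\rangle\geq0$. The equality $\alpha_s(x)=r$ gives
$$(1)\qquad r=\frac{2t}{w+2},\qquad w+2=\frac{2m}{a_{\alpha_s}}\le 2h_G<p.$$

The Moy–Prasad quotient $\mathfrak g_{y,u}/\mathfrak g_{y,u+}$ is the sum of the weight spaces of the affine roots $\beta$, constants included, with $\beta(y)=u$. Each such $\beta$ is an integral combination $\sum n_\alpha\alpha$ with coefficients of one sign. We have $\beta(s)=tn_{\alpha_s}$ and $\beta(x)=r\sum_{\alpha\in J}n_\alpha$. The next three statements follow.

(2) The first positive jump of the filtration at $s$ is $t$. The extreme weights of $\lambda$ on $\mathfrak g_{s,t}/\mathfrak g_{s,t+}$ are $\pm w$.

(3) The lattice $\mathfrak g_{x,r}$ is the inverse image of $\mathfrak g_s(\ge2)$ in $\mathfrak g_{s,0}$.

(4) Put $V_u=\mathfrak g_{x,u}/\mathfrak g_{x,u+}$. Then
$$V_0=\mathfrak g_s(0),\qquad V_{\pm r}=\mathfrak g_s(\pm2)\oplus W_\pm,$$
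where $W_\pm\ne0$ collects the $\beta$ with $n_{\alpha_s}=\pm1$. The cocharacter $\lambda$ has the single weight $\mp w$ on $W_\pm$.

In the rest of this section $c$ is Frobenius-fixed, and we take rational points throughout. Our bound on $p$ ensures that the Killing form puts $V_u$ and $V_{-u}$ in perfect duality. We define the Fourier transform on $\mathfrak g(F)$ by this form and an additive character that is trivial on $\mathfrak p_F$ but not on $\mathfrak o_F$.

### 2.2 A lemma on cyclic elements

**Lemma.** *Let $X\in\mathfrak g_{x,\pm r}$ have image $\bar X=N+Y$ in $V_{\pm r}$, with $N\in\mathcal O\cap\mathfrak g_s(\pm2)$ and $Y\in W_\pm$. Then $r(X)\ge\pm r$, with strict inequality if and only if $Y=0$.*

*Proof.* We treat the sign $+$; the other is symmetric. The filtration at $x$ defines a norm on $\mathfrak g(F)$. The spectral radius formula shows that $r(X)\ge r$, with strict inequality exactly when $\mathrm{ad}\,\bar X$ is nilpotent on $\bigoplus_uV_u$. This holds if $Y=0$, because $\mathrm{ad}\,N$ raises the weights of $\lambda$.

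Conversely, suppose that $\mathrm{ad}\,\bar X$ is nilpotent. Let $B\in\mathfrak g_{x,-r}$ have an image $\bar B$ commuting with $\bar X$. Then $\mathrm{ad}\,\bar B\,\mathrm{ad}\,\bar X$ is nilpotent, so $\mathrm{tr}(\mathrm{ad}\,B\,\mathrm{ad}\,X)\in\mathfrak p_F$. Thus $\bar X$ is orthogonal to the kernel of $\mathrm{ad}\,\bar X:V_{-r}\to V_0$. By duality, there is $H\in V_0=\mathfrak g_s(0)$ with $[H,\bar X]=2\bar X$.

Separating weights gives $[H,N]=2N$ and $[H,Y]=2Y$. By 1.2(1), the first equation forces $H=d\lambda(1)$. The second then reads $(w+2)Y=0$, and $Y=0$ by 2.1(1). $\square$

### 2.3 Calculation of the depth

For $f\in I(\mathfrak h)$, let $\rho(f)$ be the least depth of a regular element at which $f$ has a nonzero orbital integral. Put $\rho(0)=\infty$.

**Proposition.** *If $f=\sum b_cf_c\in FC(\mathfrak g)$ is nonzero, then $\rho(f)=\min\{r(c):b_c\ne0\}$.*

*Proof.* Call the right side $r$. By 1.2(2) and 2.1(3), the class of $f_c$ in $I(\mathfrak g)$ is a positive multiple of the inflation of the function $\phi_+\otimes1$ on $V_{r(c)}=\mathfrak g_s(2)\oplus W_+$. Hence $\rho(f_c)\ge r(c)$, and $\rho(f)\ge r$.

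Define an operator on $I(\mathfrak g)$ by
$$Df'=\mathbf 1_{>-r}\cdot(\mathbf 1_{>r}f')^\wedge.$$
Since $\hat f_c$ is a multiple of $f_c$, the second truncation does not change it. So $Df'=\hat f'$ for every $f'\in FC(\mathfrak g)$ with $\rho(f')>r$. This applies to $f_c$ when $r(c)>r$.

Now let $r(c)=r$. Inflation from $V_{\pm r}$ commutes with the Fourier transform up to a constant. Let $\delta_0$ be the characteristic function of $0$ in $W_\pm$. By Lemma 1.2, there is a constant $K$ such that
$$(\phi_+\otimes1)^\wedge=K\,|W_+|\;\phi_-\otimes\delta_0,\qquad(\phi_+\otimes\delta_0)^\wedge=K\,\phi_-\otimes1.$$
Lemma 2.2 says that
$$\mathbf 1_{>r}(\phi_+\otimes1)=\phi_+\otimes\delta_0,\qquad \mathbf 1_{>-r}(\phi_-\otimes1)=\phi_-\otimes\delta_0.$$
Therefore $Df_c=u_c\hat f_c$, with $u_c=|W_+|^{-1}<1$.

If $\rho(f)>r$, then
$$0=\hat f-Df=\sum_{r(c)=r}b_c(1-u_c)\hat f_c.$$
This contradicts the linear independence of the $f_c$. $\square$

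For a finite-dimensional subspace $L\subset I_{cusp}(\mathfrak h)$, let $L_r$ be the orthogonal complement of $\{f\in L:\rho(f)>r\}$ in $\{f\in L:\rho(f)\ge r\}$. The proposition and the orthogonality of the $f_c$ give:

(1) $FC(\mathfrak g)_r$ is spanned by the $f_c$ with $r(c)=r$.

Transfer commutes with $\mathbf 1_{>r}$ and is injective on $I_{cusp}(\mathfrak g)$. So $\rho(f)$ is the minimum of $\rho$ over the transfers of $f$. Since transfer is also an isometry,
$$(2)\qquad \mathrm{transfer}\,(FC(\mathfrak g)_r)=\bigoplus_{\mathbf G'}\big(FC^{st}(\mathfrak g')_r\big)^{Out(\mathbf G')}.$$

## 3. Presentation of the results

### 3.1 The blocks

We name three families of groups over $F^{nr}$, and assign a depth to each nontrivial member.

- $\mathbf U_j$, for $j\geq 0$, is the ramified unitary group in $T_j$ variables. Its depth is $1/(4j-2)$.
- $\mathbf S_a$, for odd $a\geq1$, is $Sp((a^2-1)/2)$. Its depth is $1/(2a-2)$.
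- $\mathbf O_a$, for $a\ge0$, is $SO(\lceil a^2/2\rceil)$, ramified exactly when $a\equiv2\bmod4$. Its depth is $1/(2a-2)$.

The symbol $\mathrm{Res}$ denotes restriction of scalars from the quadratic extension of $F^{nr}$. It halves the depth.

The tables below divide $\mathcal C$ into *blocks*. A block $\mathfrak b$ consists of the triples whose group $G_s$ is the one shown, up to isogeny. The types *attached* to $\mathfrak b$ are those giving the group $G'$ shown, as described in Section 4.

**Table 1.** Here $k,h\ge0$, and $k\ge h$ in the last three rows.

| Row | $G$ | $G_s$ | $1/r(\mathfrak b)$ | $G'$ |
|---|---|---|---|---|
| (A) | $SL(n)$, $n\geq2$ | $SL(n)$ | $n$ | a torus |
| (U) | ramified $SU(n)$, $n\ge3$ | $Sp(k(k+1))\times SO(h^2)$ | $4(k+h)-2$ | $S(\mathbf U_i\times\mathbf U_j)$ |
| (C) | $Sp(n)$, $n\ge4$ | $Sp(k(k+1))\times Sp(h(h+1))$ | $2(k+h)$ | $\mathbf S_a\times\mathbf O_b$ |
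| ($\square$) | $Spin(n)$ | $Spin(k^2)\times Spin(h^2)$, $z\mapsto1$ | $2(k+h)-2$ | $\mathbf O_{k+h}\times\mathbf O_{k-h}$ |
| ($\triangle$) | $Spin(n)$ | $Spin(T_k)\times Spin(T_h)$, $z\mapsto-1$ | $2(k+h)-2$ | $\mathrm{Res}\,\mathbf O_u\times\mathbf U_j$ |

The two sizes in $G_s$ add up to $n$. For spin groups, $n=5$ or $n\ge7$. If moreover $n$ is even, the sizes are even when $\theta=1$ and odd when $\theta$ has order $2$. The parameters of $G'$ are given by
$$\begin{aligned}
&\text{(U)}&&\{i+j+1,\ j-i\}=\{2k+1,\ 2h\},\\
&\text{(C)}&&\{a,\ b\}=\{k+h+1,\ k-h\},\\
&(\triangle)&&\{2u,\ 2j+1\}=\{k+h+1,\ k-h\}.
\end{aligned}$$

**Table 2.** Semicolons separate blocks. A number in brackets counts the cuspidal pairs at one vertex, when there are several.

| $G$ | $G_s$ | $1/r(\mathfrak b)$ | $G'$ |
|---|---|---|---|
| $E_6$ | $A_2A_2A_2\,[2]$ | $12$ | $G$ |
| $E_6$ | $E_6\,[2]$; $A_5A_1\,[2]$ | $6$; $12$ | ${}^3D_4\times$ torus |
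| $E_7$ | $A_3A_3A_1\,[2]$ | $18$ | $G$ |
| $E_7$ | $E_7$; $A_5A_2\,[2]$ | $6$; $18$ | ${}^2E_6\times$ torus |
| ${}^3D_4$ | $G_2$; $A_1A_1$ | $6$; $12$ | $G$ |
| ${}^2E_6$ | $F_4$; $A_2A_2\,[2]$ | $6$; $18$ | $G$ |
| $G_2$ | $G_2$; $A_1A_1$; $A_2\,[2]$ | not needed | $G$ |
| $F_4$ | $F_4$; $C_3A_1$; $B_4$; $A_2A_2\,[2]$; $A_3A_1\,[2]$ | not needed | $G$ |
| $E_8$ | $E_8$; $E_7A_1$; $D_8$; $E_6A_2\,[2]$; $A_5A_2A_1\,[2]$; $D_5A_3\,[2]$; $A_4A_4\,[4]$ | not needed | $G$ |

A block is *principal* if its type is that of the principal datum. In Table 1 this means $i=0$ in row (U), $k=h$ in row (C), and $k-h\le1$ in row ($\square$).

### 3.2 The results

Let $FC_{\mathfrak b}(\mathfrak g)$ be the span of the $f_c$ with $c\in\mathfrak b^{Fr}$. Put $\mathfrak b_\chi=\{c\in\mathfrak b:\chi_c=\chi\}$. Let $Endo(\mathfrak b,\xi)$ be the set of data with character $\xi$ whose type is attached to $\mathfrak b$. Define
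$$\mathcal X=\{(\mathfrak b,\xi):\ Endo(\mathfrak b,\xi)\ne\emptyset,\ \ (\mathfrak b_{\chi(\xi)})^{Fr}\ne\emptyset\}.$$
This set is listed in Section 6. Let $\mathcal Y$ be the set obtained by relabelling the blocks with the parameters of $G'$ (and with the depth, where two blocks share a non-principal type). Let $\varphi:\mathcal X\to\mathcal Y$ be the relabelling.

For $x=(\mathfrak b,\xi)$, let $FC_x$ be the $\xi$-eigenspace of $FC_{\mathfrak b}(\mathfrak g)$, and put
$$FC^{\mathcal E}_{\varphi(x)}=\begin{cases}FC_{\mathfrak b}(\mathfrak g^*)&\text{if $\mathfrak b$ is principal},\\[2pt] \displaystyle\bigoplus_{\mathbf G'\in Endo(\mathfrak b,\xi)}FC^{st}(\mathfrak g')_{r(\mathfrak b)}&\text{otherwise}.\end{cases}$$

**Theorem** (Waldspurger).

1. *$FC(\mathfrak g)$ is the orthogonal sum of the $FC_x$, $x\in\mathcal X$, and these are nonzero.*
2. *$FC^{\mathcal E}(\mathfrak g)$ is the orthogonal sum of the $FC^{\mathcal E}_y$, $y\in\mathcal Y$. In particular, the groups $Out(\mathbf G')$ fix these spaces pointwise.*
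3. *Transfer maps $FC_x$ onto $FC^{\mathcal E}_{\varphi(x)}$.*
4. *If $G$ is quasi-split, $FC^{st}(\mathfrak g)$ is the sum of the $FC_{\mathfrak b}(\mathfrak g)$ over the principal blocks.*

These are assertions (1) to (4) of [W2, §3.1], with the same subspaces. The pairs $(k,h)$ are those of [W2] up to order. Its endoscopic parameters are the indices of the factors $\mathbf U$ and the integer parts of half the indices of the factors $\mathbf S$ and $\mathbf O$.

### 3.3 The combinatorial ingredient

Call a type *useful* if every absolutely simple factor of $G'$ has a principal block. The following lemma concerns only groups over $F^{nr}$.

**Lemma.**

(a) *The blocks partition $\mathcal C$, and $r(c)=r(\mathfrak b)$ for $c\in\mathfrak b$.*

(b) *The useful types are exactly those in the tables. Each block has one type, except in row (A) and in row ($\triangle$) with $n$ even and $\theta=1$. There the types are distinguished by $\iota\in\hat\Omega$.*

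(c) *Let $\mathfrak b$ be non-principal, with a type $\tau$. Each nonempty $\mathfrak b_\chi$ is an $\Omega$-orbit with $|A_\tau|$ elements, except that the block $A_5A_2$ of $E_7$ consists of two such orbits. If $|A_\tau|>2$, then $\theta=1$ and $A_\tau=\hat\Omega$.*

(d) *In Table 1, $r(\mathfrak b)$ is the least depth of a factor of $G'$, the depth of the centre being given by 1.5(4).*

## 4. Reading the diagrams

### 4.1 Classical groups: the triples

In row (A), $\Omega$ permutes the $n$ vertices simply transitively. Each vertex carries one pair for each faithful character of $Z$. Here $J=\Delta_a$, so $r=1/n$.

For the other classical groups, $G_s$ is $Sp\times SO$, $Sp\times Sp$, or $(Spin\times Spin)/\langle(z,z)\rangle$, with sizes adding up to $n$ [T]. A factor of size zero is omitted, no orthogonal size is $2$, and the parities are as stated under Table 1. The list in 1.2 now gives the column $G_s$. For spin groups, $z$ must act by the same sign on both factors, which gives the two rows ($\square$) and ($\triangle$).

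The group $\Omega$ is transitive on the vertices of a block. For $SU(n)$ and odd spin groups there is one such vertex, or two if $h=0$. For symplectic and even spin groups there are two, except that there is one if $k=h$, and there are four for an even spin group with $h=0$.

A block has one pair at each of its vertices, except in row ($\triangle$). There each factor of positive even size carries two pairs, exchanged by its outer automorphism. For odd $n$, this exchange is induced by $\Omega$. For even $n$, exchanging in one factor changes $\chi$, and exchanging in both factors is induced by $\Omega$. So each nonempty $\mathfrak b_\chi$ is an $\Omega$-orbit, of the following size.

| Row | Size of $\mathfrak b_\chi$ |
|---|---|
| (U); ($\square$) with $n$ odd | $1$, or $2$ if $h=0$ |
| ($\square$) with $n$ even | $2$, or $4$ if $h=0$, or $1$ if $k=h$ |
| (C); ($\triangle$) with $n$ odd or $\theta\ne1$ | $2$, or $1$ if $k=h$ |
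| ($\triangle$) with $n$ even and $\theta=1$ | $4$, or $2$ if $k=h$ |

We compute $r$ from 2.1(1) and (2). The highest weight of $\lambda$ on the standard representation is $2k-1$ for $Sp(k(k+1))$, and $2k-2$ for $Spin(k^2)$ and $Spin(T_k)$.

If both sizes are positive, $\mathfrak g_{s,t}/\mathfrak g_{s,t+}$ is the tensor product of the two standard representations. Then $w$ is the sum of their highest weights, with $t=1/4$ in row (U) and $t=1/2$ otherwise.

Suppose there is only one factor, with standard representation $V$ of highest weight $w_1$. The quotient is $S^2V$ in row (C) and $\bigwedge^2V$ for spin groups, with $t=1$. In row (U) it is the traceless part of $\bigwedge^2V$ if $h=0$, and of $S^2V$ if $k=0$, with $t=1/2$. We have $w=2w_1$ for a symmetric square and $w=2w_1-2$ for an exterior square.

In each case $2t/(w+2)$ is the value in Table 1.

### 4.2 Classical groups: the types

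Up to isogeny and centre, the classical groups with a principal block are the groups $\mathbf U_j$, $\mathbf S_a$ and $\mathbf O_a$. This block has one element, whose number $r(c)$ is the depth assigned in 3.1. The low-rank isomorphisms are consistent with this: $\mathbf O_3$ and $\mathbf S_3$ are isogenous, and $A_1$, $A_3$, ${}^2A_3$ have no principal block.

Deleting an orbit of $\iota$ from the dual diagram gives the following groups.

- For $SL(n)$, $\iota$ is a rotation of some order $d$, and the simple factors are $SL(n/d)$. The type is useful exactly when $d=n$.
- For $SU(n)$, $\iota$ is a reflection, and $G'=S(U(n_1)\times U(n_2))$ with $n_1+n_2=n$.
- For $Sp(n)$, $G'=Sp(n_1)\times SO(n_2)$ with $n_1+n_2=n$. The second factor is ramified exactly when $\iota\ne1$.
- For $Spin(n)$, with $\iota$ preserving each end of the diagram, $G'=SO(n_1)\times SO(n_2)$. Here $n_1\equiv n_2\equiv n \pmod 2$ and $n_1+n_2=2\lceil n/2\rceil$. For even $n$, a factor is ramified exactly when $\iota$ exchanges the two nodes of its fork.
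- For $Spin(n)$, with $\iota$ exchanging the ends, $G'=\mathrm{Res}\,SO(n_1)\times U(n_2)$. Here $n_1\equiv n\pmod 2$ and $n_1+n_2=\lceil n/2\rceil$. For even $n$, $SO(n_1)$ is ramified exactly when $\iota$ has order $4$.

In this list $SO(0)$ counts as unramified, and $SO(2)$ occurs only in ramified form.

The map $(k,h)\mapsto\{k+h+1,k-h\}$ is a bijection from pairs $k\ge h\ge0$ to unordered pairs of natural numbers of opposite parity. Moreover
$$(k+h+1)^2+(k-h)^2=4(T_k+T_h)+1,\qquad(k+h)^2+(k-h)^2=2(k^2+h^2).$$
So the formulas of 3.1 match the blocks bijectively with the groups in the list whose factors are of the form $\mathbf U$, $\mathbf S$, $\mathbf O$.

For even spin groups we must also check that $\iota\in\hat\Omega$ exactly when the sizes in $G_s$ are even. The group $\hat\Omega$ consists of $1$, the exchange within both forks, and two elements exchanging the ends. The last two have order $2$ if $n/2$ is even, and order $4$ otherwise. In row ($\square$), the condition $\iota\in\hat\Omega$ means $(k+h)/2\equiv(k-h)/2 \pmod 2$, that is, $h$ is even. In row ($\triangle$), it means $u/2\equiv n/2 \pmod 2$. Here $u$ is even, $n=u^2+2T_j$ and $k=u+j$. So $T_k\equiv T_j+u/2\equiv n/2+u/2\pmod2$, as required.

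The stabilizers $A_\tau$ are as follows.

- In row (A), $A_\tau=\hat\Omega$.
- In row (U), and in row ($\square$) with $n$ odd, $A_\tau$ is trivial unless the two factors are equal. This happens when $h=0$, and then $A_\tau$ exchanges them.
- In row (C), $A_\tau=\hat\Omega$, unless $k=h$, when it is trivial.
- In row ($\square$) with $n$ even, $A_\tau$ is generated by the exchange within both forks, except that it is $\hat\Omega$ if $h=0$ and trivial if $k=h$.
- In row ($\triangle$), $A_\tau=\hat\Omega^\theta$, except that it has index $2$ in this group when $u=0$, that is, when $k=h$.

Their orders are the sizes found in 4.1. Outside row (A), the parameters of $G'$ determine $(\iota,\Lambda)$ up to $\hat\Omega$, with one exception. In row ($\triangle$) with $n$ even there are two possible $\iota$, and they are conjugate only when $\theta\ne1$. This proves (b) and (c).

For (d), the reciprocal of the least depth is $n$ in row (A), and $4j-2$ with $j=k+h$ in row (U). It is $2\max(a,b)-2$ in row (C), $2(k+h)-2$ in row ($\square$), and $2\max(2u,2j+1)-4$ in row ($\triangle$). These are the entries of Table 1.

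### 4.3 Triality and the exceptional types

The lattice $X_*(S)$ is generated by the coroots of $\Delta_a$, with a single relation $\sum a_\alpha^\vee\alpha^\vee=0$. So the kernel of $G_{s,SC}\to G_s$ consists of the elements $\prod_{\alpha\ne\alpha_s}\alpha^\vee(\zeta^{a_\alpha^\vee})$ with $\zeta^{a^\vee_{\alpha_s}}=1$. With 1.2, this gives the column $G_s$ of Table 2.

At the central vertex of $E_6$, the pairs are $\mathcal E\boxtimes\mathcal E\boxtimes\mathcal E$ on $SL(3)^3/\mu_3$, and $Z$ is generated by $(1,\zeta,\zeta^2)$. At the central vertex of $E_7$, the group is $(SL(4)^2\times SL(2))/\mu_4$, and $Z$ is generated by $(1,-1,-1)$. In both cases $\chi_c=1$.

In the other blocks of $E_6$ and $E_7$, the group $Z$ is the centre of $G_s$ or lies in the centre of its factor $SL(6)$. So $\chi_c\ne1$, and for $E_6$ the two pairs at a vertex have different characters $\chi_c$. The group $\Omega$ is simply transitive on the vertices of these blocks.

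When $\mathcal O$ is regular, $J=\Delta_a$. This gives $1/r=12$ for $E_6$ and ${}^3D_4$, and $1/r=18$ for $E_7$ and ${}^2E_6$. The weighted diagrams of $E_6(a_3)$, $E_7(a_5)$, $G_2(a_1)$ in ${}^3D_4$, and $F_4(a_3)$ in ${}^2E_6$ give respectively
$$1/r=1+1+3+1,\qquad 1+4+1,\qquad 3(1+1),\qquad 2(1+2).$$

Finally, delete an orbit of $\iota$ that is not a single node of mark $1$. The result has an untwisted factor of type $A$, and so is not useful, with six exceptions:
$$C_4\text{ for }F_4,\qquad D_8\text{ for }E_8,\qquad {}^2D_5\text{ for }{}^2E_6,\qquad {}^2A_7\text{ for }E_7,\qquad {}^3D_4\text{ for }E_6,\qquad {}^2E_6\text{ for }E_7.$$
The first four are not useful by 4.2. In the last two, $\iota\ne1$, the set $\Lambda$ consists of all nodes of mark $1$, and $A_\tau=\hat\Omega$.

For $E_6$ there are two such $\iota$, inverse to each other. As in row (A), both types are attached to each non-principal block and they are distinguished by $\iota$; part (b) of the lemma is to be read with this further exception. This completes the proof of Lemma 3.3. $\square$

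## 5. Proof of the theorem

### 5.1 Separation of the blocks

We argue by induction on $\dim G$, over all finite extensions of $F$ at once, and treat $G^*$ before $G$. Blocks are stable under Frobenius, so a block with one element is fixed. The depth $\rho$ of a tensor product is the least depth of its factors. Thus 1.5(3) and (4), the induction hypothesis, Proposition 2.3 and Lemma 3.3 give:

(1) For $\mathbf G'\ne\mathbf G$, the space $FC^{st}(\mathfrak g')$ is the sum of the $FC^{st}(\mathfrak g')_{r(\mathfrak b)}$ over the blocks $\mathfrak b$ to which its type is attached. Each piece is a line, except for the block $A_5A_2$ of $E_7$, where its dimension is at most $2$.

Suppose $G$ has type $G_2$, $F_4$, $E_8$, ${}^3D_4$ or ${}^2E_6$. Then $\Omega=1$, so $G$ is quasi-split. By (1) only the principal datum contributes. Hence $FC(\mathfrak g)=FC^{st}(\mathfrak g)$ and the theorem holds. We now exclude these types.

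Put $Z_1=\{1,z\}$ for $Spin(n)$ with $n\ne8$, put $Z_1=Z$ for $E_6$ and $E_7$, and put $Z_1=1$ otherwise. (The group $Spin(8)$ has at most one block.) Call a triple *odd* if $\chi_c$ is nontrivial on $Z_1$, and a datum *odd* if $\chi(\xi_{\mathbf G'})$ is. Otherwise call them *even*.

The odd triples are those of row ($\triangle$) and of the non-principal blocks of $E_6$ and $E_7$. By 1.4(1) and 1.5(2), a datum is odd exactly when $\iota$ exchanges the ends of the diagram (spin groups) or $\iota\ne1$ ($E_6$ and $E_7$). So each block has the same parity as its data.

A block is determined by its depth and parity. In Table 2 this is visible. In a row of Table 1, the numbers $n$ and $k+h$ determine $(k,h)$, by the identities of 4.2.

For non-principal $\mathfrak b$, put
$$E_{\mathfrak b,\xi}=\bigoplus_{\mathbf G'\in Endo(\mathfrak b,\xi)}\big(FC^{st}(\mathfrak g')_{r(\mathfrak b)}\big)^{Out(\mathbf G')}.$$
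For principal $\mathfrak b$, put $E_{\mathfrak b,\xi}=0$. Put $R_{\mathfrak b}=FC^{st}(\mathfrak g^*)_{r(\mathfrak b)}$ if $\mathfrak b$ is even, and $R_{\mathfrak b}=0$ if it is odd. Transfer preserves depth by 2.3, and parity by 1.5(1). Therefore
$$(2)\qquad\mathrm{transfer}\,(FC_{\mathfrak b}(\mathfrak g))=R_{\mathfrak b}\oplus\bigoplus_\xi E_{\mathfrak b,\xi}.$$

### 5.2 The stable part

**Lemma.** *If $G$ is quasi-split and $\mathfrak b$ is not principal, then $R_{\mathfrak b}=0$.*

*Proof.* Let $d$ be the dimension of the $G_{AD}(F)$-invariants in $FC_{\mathfrak b}(\mathfrak g)$. By 5.1(2), $d=\dim R_{\mathfrak b}+\dim E_{\mathfrak b,1}$. It suffices to show that $d\le\dim E_{\mathfrak b,1}$.

We may assume that $\chi_c=1$ for some $c\in\mathfrak b$, since otherwise $d=0$. Then $\mathfrak b$ lies in row (U), (C) or ($\square$), and is a single $\Omega$-orbit. We single out one case:
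$$(*)\qquad\text{row }(\square),\quad n\text{ even},\quad\theta=1,\quad G^*\text{ not split},\quad k>h>0.$$

*The upper bound for $d$.* By 1.4, $d$ is at most the number of $\Omega^{Fr}$-orbits in $\mathfrak b^{Fr}$. This is at most $1$ if Frobenius acts trivially on $\Omega$. Otherwise $G$ is a non-split even spin group with $\theta=1$. If then $h=0$, the two fixed vertices lie in one fork and $\Omega^{Fr}$ exchanges them. If $h>0$, the block has two elements. So $d\le2$ in case $(*)$, and $d\le1$ otherwise.

*Data with trivial character.* We claim that $\iota$ is conjugate to $\theta$. This is automatic if $n$ is odd, and in row ($\square$) with $\theta\ne1$. In the other cases, the element $-1$ of the classical group acts on $\mathcal E$ by $(-1)^{T_k+T_h}$, so $T_k+T_h$ is even. This makes $T_j$ even in row (U), $b/2$ even in row (C), and $(k+h)/2$ even in row ($\square$). The claim follows from 4.2.

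Represent the type by $(\theta,\Lambda)$. The untwisted Galois action preserves $\Lambda$. Indeed, either $\Gamma$ acts through $\langle\theta\rangle$, or $G$ has type $D$ and $\Lambda$ is one interior node. So $(1,\Lambda)$ is a datum, and its character is trivial by 1.5(2). In case $(*)$ the mirror image of $\Lambda$ gives a second datum. It is inequivalent to the first, because $\hat\Omega^\Gamma$ does not exchange the ends of the diagram.

*Their automorphisms.* It remains to see that $Out(\mathbf G')$ fixes the line $FC^{st}(\mathfrak g')$ for these data. An element of this group acts by a pinned automorphism of $G'$, multiplied by the constant by which that automorphism changes the transfer factor. The constant is $1$, because for quasi-split $G$ the factor $\Delta(X',X)$ can be normalized to equal $1$ on all matching pairs with $X$ in a Kostant section [Kot].

The function in 1.5(4) is invariant. By 4.2, only two kinds of automorphisms of the derived group need to be considered.

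The first is an involution $\alpha$ exchanging two factors defined over $F$. It fixes the generator $f\otimes\alpha(f)$.

The second is the outer automorphism of a factor $\mathbf O_{2l}$, $l\ge2$. The adjoint group fixes stable functions, so we may use any reflection in the full orthogonal group. By induction, the generator comes from a vertex with quotient isogenous to $SO(l^2)\times SO(l^2)$. Choose a reflection fixing this vertex; it induces a reflection in one factor. The cuspidal function on $\mathfrak{so}(l^2)(\mathbb F_q)$ is invariant under the special orthogonal group. Each point of its support commutes with an isometry of determinant $-1$, namely $-1$ on one of its odd Jordan blocks. So the function is invariant under reflections too.

Thus $\dim E_{\mathfrak b,1}\ge2$ in case $(*)$, and $\dim E_{\mathfrak b,1}\ge1$ otherwise. $\square$

The lemma and 5.1(2) prove part 4 of the theorem.

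Now let $G$ be arbitrary. The tables for $G$ and $G^*$ agree, and principal blocks are even. So part 4 for $G^*$ and 2.3(1) show that $R_{\mathfrak b}=FC_{\mathfrak b}(\mathfrak g^*)$ for principal $\mathfrak b$, and $R_{\mathfrak b}=0$ otherwise. This settles the principal blocks. For the others, transfer maps the $\xi$-eigenspace of $FC_{\mathfrak b}(\mathfrak g)$ onto $E_{\mathfrak b,\xi}$.

### 5.3 The remaining automorphisms

Let $\mathfrak b$ be non-principal, and let $\chi$ be a character of $Z^I$. By what precedes,
$$(1)\qquad|(\mathfrak b_\chi)^{Fr}|=\sum_{\chi(\xi)=\chi}\dim E_{\mathfrak b,\xi}.$$
If the left side is zero, no datum on the right contributes.

Suppose it is not zero. By 1.4(1), the characters $\xi$ on the right have the same restriction to $I$. When a block has several types, $\theta=1$ and this restriction is given by $\iota$, which distinguishes them. So the data on the right have a single type $\tau$. There are $|A_\tau^{Fr}|$ of them by 1.5(5), and each contributes at most a line by 5.1(1).

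The left side also equals $|A_\tau^{Fr}|$. If $|A_\tau|\le2$, this holds because a permutation of at most two objects with a fixed point is trivial. If $|A_\tau|>2$, then $\mathfrak b_\chi$ is an $\Omega$-torsor with a fixed point, so it has $|\Omega^{Fr}|$ fixed points. This is $|\hat\Omega^{Fr}|$, since $\Omega$ and $\hat\Omega$ are dual when $\theta=1$.

For the block $A_5A_2$ of $E_7$, both counts are doubled. Indeed, if one triple is fixed, then $G$ is split, $3\mid q-1$, and all four triples are fixed.

Thus (1) forces every datum on the right to contribute all of $FC^{st}(\mathfrak g')_{r(\mathfrak b)}$. Hence $E_{\mathfrak b,\xi}=FC^{\mathcal E}_{\varphi(\mathfrak b,\xi)}\neq0$ for $(\mathfrak b,\xi)\in\mathcal X$, and $E_{\mathfrak b,\xi}=0$ otherwise. This proves the decompositions and part 3. Distinct blocks and distinct eigenspaces are orthogonal, and transfer is an isometry. The theorem follows. $\square$

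## 6. The set $\mathcal X$ for each form

### 6.1 Characters and dimensions

For a principal block, $\xi=1$ and $\dim FC_x=|\mathfrak b^{Fr}|$.

Let $\mathfrak b$ be non-principal, and suppose that $\mathfrak b_\chi$ has a fixed point. By 1.5(2) and (5), the corresponding characters $\xi$ are the classes of the cocycles of type $\tau$. They form a coset of the image of $(A_\tau)_{Fr}$ in $\Xi$. In particular:

- If $A_\tau=\hat\Omega^\theta$, they are all the $\xi$ with $\chi(\xi)=\chi$.
- If $G^*$ is split, they are the homomorphisms $\Gamma\to A_\tau$ sending $\gamma$ to $\iota$.
- If $\chi=1$, the coset contains $1$, by the proof of Lemma 5.2.

The list of stabilizers shows that $(A_\tau)_{Fr}\to\Xi$ is injective except in case $(*)$. So $FC_x$ is a line belonging to one datum, with two exceptions. In case $(*)$ it is a plane shared by two data, which are not separated in [W2] either. For the block $A_5A_2$ of $E_7$ it is a plane belonging to one datum.

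### 6.2 The fixed triples

A triple is Frobenius-fixed exactly when its vertex and its central character are. The Frobenius actions on $C$ are given in [T]. For even $d$, put $\eta(d)=(-1)^{d(q-1)/4}$. The characters of $Z(Spin(d))$ with $z\mapsto-1$ are fixed in the split form exactly when $\eta(d)=1$, and in the non-split form exactly when $\eta(d)=-1$.

We obtain the following conditions for a block to have a fixed point. When they hold, every nonempty $\mathfrak b_\chi$ has one.

- **Principal blocks.** Those with one element are always fixed. The others are fixed pointwise if $d\mid q-1$, and have no fixed point otherwise. Here $d=3$, $4$ or $5$ according as $G_s$ has a factor $A_2$, $A_3$ or $A_4$.
- **Row (A).** Either $G$ is split and $n\mid q-1$, or $G$ is quasi-split, not split, and $n\mid q+1$.
- **Row (U), and row ($\square$) for the spin group of a quadratic space.** There is no condition, except that $G$ must be quasi-split when $h=0$.
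- **Row (C).** Either $G$ is split or $k=h$.
- **Row ($\triangle$), $n$ odd.** Let $d$ be the even one of $T_k,T_h$. Then $\eta(d)=1$ if $G$ is split, and $\eta(d)=-1$ otherwise.
- **Row ($\triangle$), $n$ even, for the spin group of a quadratic space.** If $\theta\ne1$ there is no condition. If $\theta=1$, the signs $\eta(T_k),\eta(T_h)$ must both be $1$ for the split group, both be $-1$ for its non-split inner form, and be opposite for the non-split quasi-split group.
- **Non-principal blocks of $E_6$.** Either $G$ is split and $3\mid q-1$, or $G$ is quasi-split, not split, and $3\mid q+1$.
- **Non-principal blocks of $E_7$.** $G$ is split, and in addition $3\mid q-1$ for $A_5A_2$.

In row ($\triangle$) we have $\{T_k,T_h\}=\{T_{j+u},T_{j-u}\}$. If $u\not\equiv2\bmod4$, inspection modulo $8$ shows that an even member $d$ of this pair satisfies
$$d/2\equiv\lfloor(u+2)/4\rfloor+\lfloor(j+2)/4\rfloor\pmod 2.$$
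This turns the conditions above into the congruences on $\mathcal Y$ that [W2] obtains by computing automorphisms.

There remain the even spin groups for which Frobenius exchanges the ends of the diagram. Only a central vertex can be fixed, so $k=h$. In row ($\square$), or if $\theta\ne1$, the block has one element and is fixed.

Consider finally row ($\triangle$) with $k=h$ and $\theta=1$. Here $T_k=n/2$ is even, and $Z\simeq(\mathbb Z/2)^2$. If $G^*$ is not split, Frobenius exchanges the two characters $\chi$, and nothing is fixed.

Suppose $G^*$ is split. Let $\nu,\nu'\in\Omega$ be the two elements exchanging the ends, with $G$ the twist by $\nu$. One of the two orbits $\mathfrak b_\chi$ has stabilizer $\langle\nu\rangle$, and the other has stabilizer $\langle\nu'\rangle$. The split Frobenius acts on $\mathfrak b$ trivially if $\eta(T_k)=1$, and as $\nu\nu'$ otherwise. So exactly one orbit is fixed for $G$: the first if $\eta(T_k)=1$, and the second otherwise.

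To name its type, note that $\chi=\iota$ in $X^*(Z)$ by 1.4(1). The stabilizer of $\mathfrak b_\chi$ is the annihilator of $A_\tau=\langle\iota\rangle$. To see this, apply the theorem to the split group over the unramified quadratic extension. The two characters occurring in the span of $\mathfrak b_\chi$ agree on the stabilizer, and they differ by the unramified class with value $\iota$. Hence the type that contributes for $G$ is the one with
$$\langle\iota,\nu\rangle=\eta(T_k).$$
This completes the list of $\mathcal X$ and $\mathcal Y$.
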